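# Sign-changing solutions of critical elliptic equations in cylinder type domains: sharp existence conditions and infinite multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão and Ramos found one pair of sign-changing solutions of $-\Delta u=|u|^{2^*-2}u+\mu|u|^{q-2}u$ in two classes of smooth unbounded domains: those that become thin at infinity, if $q>2^*-1$, and those that approach a cylinder at a polynomial rate. We replace the first restriction by $q>\max\{2,4/(N-2)\}$ and the second by an exponential rate along one sequence of points, and we drop the smoothness. We show that both new thresholds are sharp for the existence of a minimizer. If the ends are tapered or rotationally symmetric and $q>2^*-1$, we obtain infinitely many sign-changing solutions.

## 1. Introduction

Let $N\ge3$, $p=2N/(N-2)$, $2<q<p$ and $\mu>0$. Let $\lambda_1(D)$ be the bottom of the Dirichlet spectrum of an open set $D$. We study

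$$-\Delta u=f(u):=|u|^{p-2}u+\mu|u|^{q-2}u,\qquad u\in H^1_0(\Omega),\tag{P}$$

where $\Omega\subset\mathbb R^N$ is open and unbounded and $\lambda_1(\Omega)>0$.

Functions are extended by zero. We write $\|u\|=\|\nabla u\|_2$, $u^\pm=\max\{\pm u,0\}$ and $\Sigma=S^{N/2}/N$, where $S$ is the Sobolev constant. With $G(s)=\int_0^sf$, put

$$I(u)=\tfrac12\|u\|^2-\int G(u),\qquad M(u)=\max_{s>0}I(su),\qquad c(D)=\inf_{H^1_0(D)\setminus\{0\}}M,$$

$$c_{\rm nod}=\inf\{M(u^+)+M(u^-):u\in H_0^1(\Omega),\ u^\pm\ne0\}.$$

Every sign-changing solution has energy at least $c_{\rm nod}$. One with energy $c_{\rm nod}$ is called a *nodal ground state*.

### Known results

Write $x=(t,y)\in\mathbb R^\ell\times\mathbb R^{N-\ell}$ with $1\le\ell<N$, and let $\Omega^t=\{y:(t,y)\in\Omega\}$. Let $F_\delta$ be the $\delta$-neighbourhood of a set $F$. Girão and Ramos [GR] consider smooth domains on which $y$ is bounded, under the following hypotheses.

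* **(H)₀** For each $\delta>0$, $\Omega^t\subset B(0,\delta)$ for large $|t|$.
* **(H)** $\Omega\supset\mathcal C:=\mathbb R^\ell\times F$, where $F$ is a bounded Lipschitz domain. For each $\delta>0$, $\Omega^t\subset F_\delta$ for large $|t|$.
* **(H)′** (H) holds and $\Omega$ is uniformly $C^{1,1}$. For some $m>0$ and $0<a_1<a_0$, we have $(1+a|t|^{-m})F\subset\Omega^t$ for all $a\in[a_1,a_0]$ and large $|t|$.

Their main theorem gives a nodal ground state under (H)′, and under (H)₀ if $q>p-1$. The proof uses the Brezis–Nirenberg inequality $c(D)<\Sigma$ [BN]. This holds for all $\mu$ if
$$q>q_*:=\max\{2,4/(N-2)\},$$
and for large $\mu$ otherwise. I know of no later improvement of their theorem.

On bounded smooth domains with $q=2$, least energy sign-changing solutions are obtained in [CSS, TYZ, HLWW]. For $N\geq7$, infinitely many solutions were found by Devillanova and Solimini [DeS], and infinitely many sign-changing ones by Schechter and Zou [SZ]. The paper [BBD] treats $q>2$ for a mixed local–nonlocal operator on bounded domains, where the threshold $q>p-1$ also appears. For subcritical equations on $\mathbb R^N$ with a potential that increases slowly at infinity, infinitely many solutions were found in [CDS]. None of these results applies to (P) on unbounded domains.

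### New results

Put $\Lambda(R)=\lambda_1(\Omega\setminus\overline B_R)$. Under (H), put $\kappa=\lambda_1(F)^{1/2}$.

**Theorem 1.** *With no regularity assumption on $\Omega$, problem (P) has a nodal ground state in each of the following cases.*

*(a) $q>q_*$ and $\Lambda(R)\to\infty$. The latter holds under (H)₀.*

*(b) (H) holds, $c(\mathcal C)<\Sigma$ (which is automatic if $q>q_*$), and:*

**(E)** *There are $\gamma<\kappa$, points $t_j$ with $|t_j|\to\infty$, and open sets $\omega_j\supset F$ such that*
$$B(t_j,1)\times\omega_j\subset\Omega,\qquad\lambda_1(F)-\lambda_1(\omega_j)\ge e^{-\gamma|t_j|}.$$

For $N=3,4,5$, part (a) lowers the thresholds $5,\,3,\,7/3$ of [GR] to $4,\,2,\,2$. Condition (H)′ implies (E): take $\omega_j=F\cup(1+a|t_j|^{-m})F$ with $a_1<a<a_0$. Condition (E) asks only for a sequence of exponentially small bulges, however sparse.

**Theorem 2 (sharpness).**

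*(a) Let $N=3$ and $q\le4$, and let $\Omega$ lie between two parallel planes. For small $\mu$, neither $c(\Omega)$ nor $c_{\rm nod}$ is attained.*

*(b) Let $\ell=1$, let $F$ be the unit ball, and assume $c(\mathcal C)<\Sigma$ and $\kappa<\gamma<2\kappa$. For small $\varepsilon>0$, there is no nodal ground state in $\{|y|<1+\varepsilon/\cosh\gamma t\}$.*

Part (a) also shows that, for $N=3$ and $q\le4$, the minimization results of [GR] need a restriction on $\mu$.

For multiplicity we need a definition. Let $|e|=1$ and $0<\rho\le1/8$. An open set $D$ is *$(e,\rho)$-monotone* in a ball $B$ if
$$x\in D\cap B,\quad \tau\ge0,\quad |\xi-e|\le\rho,\quad x-\tau\xi\in B\quad\Longrightarrow\quad x-\tau\xi\in D.$$
A locally Lipschitz domain is monotone in some ball around each point of its closure. We use one of two conditions at infinity.

* **(T)** (Tapered ends.) For each $z\in\Omega$ with $|z|$ large there are $L\in[1,|z|/8]$, $\rho$ and $e$, depending on $z$, such that $e\cdot z\ge|z|/2$ and $\Omega$ is $(e,\rho)$-monotone in $B(z,L)$. Moreover, as $|z|\to\infty$,
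$$\log(1/\rho)=o(Y),\qquad Y:=L\,\lambda_1(\Omega\cap B(z,L))^{1/2}.$$
* **(R)** $\ell\ge2$, $y$ is bounded on $\Omega$, and $\Omega$ is invariant under $O(\ell)$ acting on $t$.

**Theorem 3.** *Let $\Omega$ be locally Lipschitz and satisfy (T) or (R). Let $q>p-1$, which is automatic for $N\ge6$. Then for every $\mu>0$, (P) has sign-changing solutions $u_k$ with $I(u_k)\to\infty$.*

**Theorem 4.** *Assume (H) and (T), and let $q\in(2,p)$ be arbitrary. For every sufficiently large $\mu$, (P) has solutions $u_k$ with $I(u_k)\to\infty$.*

**Example.** Let $\Omega^t=h(|t|)F$ for large $|t|$, where $F\ni0$ is bounded, open and convex, $h>0$, and $-h'(s)\ge e^{-o(s)}$. Then (T) holds at $z=(t,y)$ with $e=(t/|t|,0)$, $L=|z|/8$ and $\rho=\min\{1/8,c\min|h'|\}$, the inner minimum being taken over the ball. This covers $h=1+s^{-m}$, $h=1+e^{-\sqrt s}$ and $h=s^{-m}$. With $L=1$ one also gets $h=e^{-s^m}$. No symmetry is needed in the bounded part of $\Omega$.

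Conditions (T) and (R) do not follow from (H)′ or (H)₀, and I do not obtain infinitely many solutions without them. The case $\gamma=\kappa$ in (E) is also left open.

**Credit for methods.** Theorem 1 follows the scheme of [CSS, GR], with new energy estimates. One of these adapts Lieb's averaging over translations [L]. Theorem 3 uses approximation and local Pohozaev inequalities as in [DeS, CDS], and invariant cones as in [BLW]. A short iteration replaces the blow-up analysis.

Standard tools (the Brezis–Lieb lemma, Lions' vanishing lemma, instanton estimates) can be found in [BN, W]. Solutions are bounded by the Brezis–Kato argument. The bound is uniform on $H^1$-bounded families for which $|u|^p$ is equi-integrable.

## 2. Preliminaries

**Lemma 2.1.** *If $g\in H^1_0(D)$ and $-\Delta g=k\in L^2(D)$ in $D$, then $\int\nabla|g|\cdot\nabla\zeta\le\int k\,\mathrm{sgn}(g)\,\zeta$ for every nonnegative $\zeta\in H^1$ of the whole space.*

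*Proof.* Testing with $\zeta_\varepsilon=\min\{\zeta,g^+/\varepsilon\}\in H^1_0(D)$ gives $\int k\zeta_\varepsilon\ge\int_{\{\varepsilon\zeta<g^+\}}\nabla g\cdot\nabla\zeta$. Let $\varepsilon\to0$, and add the corresponding inequality for $-g$. ∎

For $r\in[q,p]$ let $f_r(s)=|s|^{r-2}s+\mu|s|^{q-2}s$, with primitive $G_r$. The next lemma is an Agmon estimate.

**Lemma 2.2.** *Given $\eta\in(0,\frac12]$ and $\lambda_0>0$, there is $\sigma>0$ with the following property. Let $\lambda_1(D)\ge\lambda_0$ and $r\in[q,p]$, and let $u\in H^1_0(D)$ solve $-\Delta u=f_r(u)$. Let $A$ be open with $\int_A(|u|^q+|u|^p)\le\sigma$. Then every bounded Lipschitz $\zeta\ge0$ vanishing outside $A$ satisfies*

$$\int f_r(u)u\zeta^2\le\eta\|\zeta u\|^2,\qquad(1-\eta)\|\zeta u\|^2\le\int|\nabla\zeta|^2u^2.\tag{2.1}$$

*Moreover, if $0<\lambda\le\lambda_1(D\cap A)$ and $w>0$, then*

$$\int_{\{\operatorname{dist}(x,A^c)\ge w\}}u^2\le C_\eta\, e^{-2(1-\eta)\sqrt\lambda\,w}\int u^2.\tag{2.2}$$

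*Proof.* For $s\in\{q,r\}$ we have $\int|u|^s\zeta^2\le\sigma^{1-2/s}\|\zeta u\|_s^2\le C\sigma^{1-2/s}\|\zeta u\|^2$. Testing the equation with $\zeta^2u$ gives $\|\zeta u\|^2=\int f_r(u)u\zeta^2+\int|\nabla\zeta|^2u^2$. This proves (2.1).

Now take $\zeta=\exp\big((1-\eta)\sqrt\lambda\min\{\operatorname{dist}(x,A^c),w\}\big)-1$. Since $\zeta u\in H^1_0(D\cap A)$, (2.1) gives $\|\zeta u\|_2\le\sqrt{1-\eta}\,\|(1+\zeta)u\|_2$. Hence $\|(1+\zeta)u\|_2\le C_\eta\|u\|_2$, and (2.2) follows. ∎

A *fibre function* is a function $k(s)=a_1s^2-a_2s^p-a_3s^q$ on $[0,\infty)$ with $a_1>0$ and $a_2,a_3\ge0$. It increases up to a point $s_k\le\infty$ and then decreases. Its supremum, in $(0,\infty]$, depends continuously on the coefficients. Evaluating at $\min\{s_{k_1},s_{k_2}\}$ shows that

$$\sup(k_1+k_2)\ge\min\{\sup k_1,\sup k_2\},\quad\text{strictly if the right side is finite.}\tag{2.3}$$

Suppose $z_n$ is bounded in $H^1$ and $\|z_n\|\ge c>0$. Along a subsequence, $I(sz_n)$ converges to a fibre function $k$, and $M(z_n)\to\sup k$. If also $\|z_n\|_q\to0$, Sobolev's inequality gives $\sup k\ge\Sigma$.

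The functional $I$ is $C^2$ on $H^1(\mathbb R^N)$. So the maximum point $s(u)$ of $I(su)$ is a $C^1$ function of $u\neq0$, and so is $M'(u)=s(u)I'(s(u)u)$. If $v\ne0$ and $I'(v)v=0$, it follows that

$$M(v+h)\le I(v)+I'(v)h+C\|h\|_{H^1}^2\quad\text{for small }h\in H^1(\mathbb R^N).\tag{2.4}$$

Let $c_\infty=\lim_{R\to\infty}c(\Omega\setminus\overline B_R)$. By scaling, $c(D)\le\Sigma$ for every nonempty open $D$. In particular $c_\infty\le\Sigma$.

**Proposition 2.3.** *If $c(\Omega)<c_\infty$, there is a solution $v\ge0$ with $I(v)=c(\Omega)$. If $c_{\rm nod}<c(\Omega)+c_\infty$, there is a nodal ground state.*

*Proof.* **Step 1.** *If $z_n\rightharpoonup0$ in $H^1_0(\Omega)$ and $\|z_n\|\ge c>0$, then $\liminf M(z_n)\ge c_\infty$.*

Choose integers $k_n\to\infty$ so slowly that $\int_{B_{2k_n}}(z_n^2+|z_n|^q)\to0$. On some shell of width one in $\{k_n<|x|<2k_n\}$ we have $\int|\nabla z_n|^2\le C/k_n$. Cutting off in this shell gives $z_n=z_n'+z_n''+o(1)$ in $H^1$, where
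$$z_n'z_n''=0,\qquad\|z_n'\|_q\to0,\qquad z_n''\in H^1_0(\Omega\setminus\overline B_{k_n}).$$
Along a subsequence, each piece either tends to zero or has a limiting fibre function with supremum at least $c_\infty$. Now apply (2.3).

**Step 2.** *If $\|w_n\|=1$, $w_n\rightharpoonup w$ and $M(w_n)\to m<c_\infty$, then $w\ne0$ and $M(w)\le m$.*

Step 1 gives $w\ne0$. If $w_n\not\to w$, apply Step 1 to $w_n-w$. The Brezis–Lieb lemma and (2.3) then give $m\ge\min\{M(w),c_\infty\}$.

**Step 3.** If $c(\Omega)<c_\infty$, Step 2 gives a minimizer $v\ge0$ of $M$. Scale it so that $s(v)=1$. Then $I'(v)=M'(v)=0$ on $H^1_0(\Omega)$.

Now assume $c_{\rm nod}<c(\Omega)+c_\infty$. Take a minimizing sequence with $\|u_n^\pm\|=1$. Since $M(u_n^\mp)\ge c(\Omega)$, we have $\limsup M(u_n^\pm)<c_\infty$. Step 2 gives a minimizer $u$, whose two parts we scale so that $I'(u^\pm)u^\pm=0$.

The standard argument shows that $u$ is a solution. Suppose $I'(u)\zeta<0$ for some $\zeta\in H^1_0(\Omega)$. On a small square $Q$ centred at $(1,1)$ put $g(s)=s_1u^+-s_2u^-+\theta(s)\zeta$. Here $\theta\ge0$ is small and continuous, vanishes on $\partial Q$, and is positive at the centre. Then $g^\pm\neq0$ and $I(g)<c_{\rm nod}$ on $Q$. By Miranda's theorem, $I'(g^\pm)g^\pm=0$ at some point of $Q$. There $I(g)=M(g^+)+M(g^-)\ge c_{\rm nod}$, a contradiction. ∎

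## 3. Thin ends: proof of Theorem 1(a)

We first prove a quantitative Brezis–Nirenberg inequality for arbitrary open sets.

**Lemma 3.1.** *Let $q>q_*$. There are $c,K>0$, depending only on $N,q,\mu$, such that $c(D)\le\Sigma-c\lambda^{-K}$ whenever $\lambda\ge1$ and $\lambda_1(D)<\lambda$.*

*Proof.* Let $b\in C_c^\infty(\mathbb R^N)\setminus\{0\}$ be scaled so that $\|b\|^2+\lambda\|b\|_2^2=\int f(b)b$. Then
$$E:=\max_{s>0}\big(I(sb)+\tfrac\lambda2s^2\|b\|_2^2\big)=\int\big(\tfrac12f(b)b-G(b)\big).$$
We claim that $c(D)\le E$. Choose $g\in C_c^\infty(D)$ with $\|g\|_2=1$ and $\|g\|^2<\lambda$. Put $b_z=b(\cdot-z)$ and $Q(z)=\|gb_z\|^2-\int f(b_z)b_zg^2$. Since $\int b\nabla b=0$,
$$\int Q(z)\,dz=\|b\|^2+\|g\|^2\|b\|_2^2-\int f(b)b<0.$$
So $Q(z)<0$ for some $z$, and in particular $gb_z\ne0$. Convexity of $\tau\mapsto G(\sqrt\tau)$ gives
$$G(sgb_z)\ge G(b_z)+\tfrac12f(b_z)b_z(s^2g^2-1).$$
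Hence $I(sgb_z)\le\frac12s^2Q(z)+E\le E$ for all $s$. This proves the claim.

Let $\theta=N-q(N-2)/2$. Since $q>q_*$, we can fix $\theta'$ with $\theta<\theta'<\min\{2,N-2\}$. The instanton $U_\varepsilon$ of scale $\varepsilon$, cut off in the unit ball, satisfies
$$\|U_\varepsilon\|^2,\ \|U_\varepsilon\|_p^p=S^{N/2}+O(\varepsilon^{N-2}),\qquad\|U_\varepsilon\|_2^2=O(\varepsilon^{\theta'}),\qquad\|U_\varepsilon\|_q^q\ge c\varepsilon^\theta.$$
Take $b$ to be a multiple of $U_\varepsilon$. If $\varepsilon$ is small and $\lambda\varepsilon^{\theta'}\le1$, the factor lies in a fixed compact subset of $(0,\infty)$. Thus $E\le\Sigma+C\lambda\varepsilon^{\theta'}-c\varepsilon^\theta$. Choose $\varepsilon^{\theta'-\theta}=c'/\lambda$ with $c'$ small. ∎

*Proof of Theorem 1(a).* Since $\Lambda(R)\to\infty$, the $L^q$ norm tends to zero uniformly on the unit sphere of $H^1_0(\Omega\setminus\overline B_R)$. Hence $c_\infty=\Sigma$. Lemma 3.1 and Proposition 2.3 give a solution $v\ge0$ with $I(v)=c(\Omega)$.

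The function $\Lambda$ is nondecreasing, and it is finite because $\Omega$ is unbounded. As in Borel's growth lemma, there are arbitrarily large $R$ with
$$\Lambda(R+2d)\le2\Lambda(R),\qquad d:=\Lambda(R)^{-1/4}.$$
Otherwise, starting from a large $R_0$, the sequence $R_{j+1}=R_j+2\Lambda(R_j)^{-1/4}$ would satisfy $\Lambda(R_j)\ge2^j\Lambda(R_0)$. It would then be bounded, which contradicts the finiteness of $\Lambda$.

Take such an $R$ and write $\Lambda=\Lambda(R)$. Let $\zeta$ be a cutoff with $\zeta=0$ on $B_{R+d}$, $\zeta=1$ outside $B_{R+2d}$ and $|\nabla\zeta|\le1/d$. Lemma 2.2 with $A=\{|x|>R\}$ and $\eta=\frac12$ gives $\|\zeta v\|^2\le C\Lambda^{1/2}e^{-\Lambda^{1/4}}$. By (2.4) and Lemma 3.1,
$$c_{\rm nod}\le M((1-\zeta)v)+c(\Omega\setminus\overline B_{R+2d})\le c(\Omega)+\Sigma+C\Lambda^{1/2}e^{-\Lambda^{1/4}}-c(3\Lambda)^{-K}.$$
For large $R$ this is less than $c(\Omega)+c_\infty$, and Proposition 2.3 applies. ∎

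## 4. Cylindrical ends: proof of Theorem 1(b)

Throughout this section $c(\mathcal C)<\Sigma$. Since $F$ is Lipschitz, an $H^1$ function vanishing a.e. outside $\overline F$ lies in $H^1_0(F)$, and similarly for $\mathcal C$. By Rellich's theorem, $\lambda_i(F_\delta)\to\lambda_i(F)$ as $\delta\to0$, for each $i$.

**Lemma 4.1.** *We have $c(\mathbb R^\ell\times F_\delta)\to c(\mathcal C)$ as $\delta\to0$. Let $\delta_n\to0$ and $w_n\in H^1_0(\mathbb R^\ell\times F_{\delta_n})$, with $\|w_n\|=1$ and $M(w_n)\to c(\mathcal C)$. Then, after translations in $t$, a subsequence converges in $H^1$ to a minimizer for $c(\mathcal C)$.*

*Proof.* Let $m=\lim_{\delta\to0}c(\mathbb R^\ell\times F_\delta)\le c(\mathcal C)$. Take any $w_n$ as in the statement, but with $M(w_n)\to m$. Since $m<\Sigma$, we have $\|w_n\|_q\not\to0$. By Lions' lemma, after translations $w_n\rightharpoonup w\in H^1_0(\mathcal C)\setminus\{0\}$.

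If $w_n\not\to w$, then $w_n-w$ has a limiting fibre function with supremum at least $m$. Also $M(w)\ge m$. The Brezis–Lieb lemma and the strict form of (2.3) then give $m>m$. So $w_n\to w$, and $m=M(w)\ge c(\mathcal C)$. ∎

It follows that $c_\infty=c(\mathcal C)$ under (H), and that there is a solution $\psi>0$ in $\mathcal C$ with $I(\psi)=c(\mathcal C)$. Let $\varphi>0$ be the $L^2$-normalized first eigenfunction of $F$.

**Lemma 4.2.** *There are $\delta_0,c,C>0$ with the following property. Let $\omega$ be open with $F\subset\omega\subset F_{\delta_0}$, and let $d=\lambda_1(F)-\lambda_1(\omega)$. Then some $h\in H^1_0(B_1\times\omega)$ satisfies $\|h\|_{H^1}^2\le Cd$ and $I'(\psi)h\le-cd$.*

*Proof.* Let $\chi(t)=(1-|t|^2)_+^3$. Then $\Delta\chi\ge-K\chi$ for some $K>0$. Put
$$\Psi(y)=\int\chi\psi\,dt,\qquad k(y)=\int(\chi f(\psi)+\psi\Delta\chi)\,dt\ge-K\Psi(y).$$
For $\zeta\in H^1(\mathbb R^{N-\ell})$ we have $I'(\psi)(\chi\zeta)=\int\nabla\Psi\cdot\nabla\zeta-\int k\zeta$. In particular $-\Delta\Psi=k$ in $F$. Define
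$$B_g(\zeta)=\int_F(-\Delta g)\zeta-\int\nabla g\cdot\nabla\zeta,$$
so that $I'(\psi)(\chi\zeta)=-B_\Psi(\zeta)$.

Bounded Lipschitz domains are intrinsically ultracontractive [DaS, §§3, 9]. In particular, for some $s>0$ the Dirichlet heat kernel of $F$ satisfies $p_s(y,y')\ge c\,\varphi(y)\varphi(y')$. Since $(-\Delta+K)\Psi\ge0$, we get $\Psi\ge e^{-Ks}e^{s\Delta}\Psi\ge2c_1\varphi$ for some $c_1>0$. Lemma 2.1, applied to $\Psi-c_1\varphi>0$, gives
$$B_\Psi(\zeta)\ge c_1B_\varphi(\zeta)\qquad\text{for }\zeta\ge0.$$

Let $\varphi_\omega\ge0$ be a normalized first eigenfunction of $\omega$. Put $\alpha=\int\varphi\varphi_\omega\ge0$ and $w=\alpha\varphi_\omega-\varphi$. Then $w\perp\varphi_\omega$ and $\|\nabla w\|_2^2-\lambda_1(\omega)\|w\|_2^2=d$. For small $\delta_0$,
$$\lambda_2(\omega)\ge\lambda_2(F_{\delta_0})>\lambda_1(F)\ge\lambda_1(\omega).$$
Hence $\|w\|_{H^1}^2\le Cd$. After decreasing $\delta_0$, we also have $\alpha^2=1-\|w\|_2^2\ge\frac12$.

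Finally, $B_\Psi(\varphi)=0$ and $B_\varphi(\varphi_\omega)=\alpha d$. Thus $B_\Psi(w)\ge c_1\alpha^2d$, and $h=\chi w$ has the required properties. ∎

*Proof of Theorem 1(b).* Fix $\kappa'\in(\gamma,\kappa)$. Let $\zeta_j(t)$ be a 1-Lipschitz cutoff with $\zeta_j=0$ for $|t|\le|t_j|/2-1$ and $\zeta_j=1$ for $|t|\ge|t_j|/2$. Let $u$ be any solution in $\Omega$ or in $\mathcal C$. Apply Lemma 2.2 with $\eta$ small and $A=\{|t|>R_0\}$, $R_0$ large. By (H),
$$\|\zeta_ju\|_{H^1}^2\le C_ue^{-\kappa'|t_j|}.\tag{4.1}$$

Let $d_j=\lambda_1(F)-\lambda_1(\omega_j)$. By (H), $d_j\to0$ and Lemma 4.2 applies to $\omega_j$ for large $j$, giving a function $h_j$. Put $\psi_j=(1-\zeta_j)\psi+sh_j$, with $s>0$ small and fixed. By (2.4), (4.1) and (E), for large $j$,
$$M(\psi_j)\le c(\mathcal C)-csd_j+Cs^2d_j+Ce^{-\kappa'|t_j|}\le c_\infty-c'e^{-\gamma|t_j|}.$$

The function $|\psi_j|(t-t_j,y)$ belongs to $H^1_0(\Omega)$. So $c(\Omega)<c_\infty$, and Proposition 2.3 provides $v$. The same function vanishes wherever $(1-\zeta_j)v\neq0$. Using (2.4) and (4.1) for $v$, we obtain for large $j$
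$$c_{\rm nod}\le c(\Omega)+Ce^{-\kappa'|t_j|}+c_\infty-c'e^{-\gamma|t_j|}<c(\Omega)+c_\infty.$$
Proposition 2.3 completes the proof. ∎

## 5. Sharpness: proof of Theorem 2

### Part (a)

We may assume $\Omega\subset\{0<x_3<d\}$. Normalize $u\in H^1_0(\Omega)\setminus\{0\}$ by $\int u^6=S^{3/2}$, and put $E=\|u\|^2-S\|u\|_6^2$. The half-space inequality of Benguria, Frank and Loss [BFL] states that $E\ge\frac14\int u^2/x_3^2$. Hence $0<\int u^2\le4d^2E$.

We claim that $\int u^4\le CE$. Since $u^4\le u^2+u^6$, we may assume that $E$ is small. By Bianchi and Egnell [BE], $u=U+h$, where
$$\|h\|^2\le CE,\qquad U=\alpha\varepsilon^{1/2}(\varepsilon^2+|x-x_0|^2)^{-1/2},$$
and $|\alpha|$ is bounded above and below. With $R=\max\{1,\varepsilon\}$,
$$c\varepsilon R\le\int_{B(x_0,R)}U^2\le2\int u^2+CR^2\|h\|^2\le CR^2E.$$
This forces $R=1$ and $\varepsilon\le CE$. Now $u^4\le u^2+16U^4+64h^6$ pointwise, and $\int U^4\le C\varepsilon$. The claim follows.

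Thus $\int|u|^q\le CE$, and $M(u)\ge I(u)\ge\Sigma+(\frac12-C\mu)E>\Sigma$ for small $\mu$. On the other hand $c(\Omega)\le\Sigma$, and using two disjoint balls gives $c_{\rm nod}\le2\Sigma$. So neither infimum is attained. ∎

### Part (b)

Suppose that $u_n$ are nodal ground states in the domains $\Omega_n$ corresponding to $\varepsilon_n\to0$.

**Step 1: shape of $u_n$.** Lemma 4.2 and (2.4) give $c(\Omega_n)\le c(\mathcal C)-c\varepsilon_n$. Using two compactly supported functions far apart, we get
$$M(u_n^+)+M(u_n^-)\le c(\Omega_n)+c(\mathcal C)\le2c(\mathcal C)-c\varepsilon_n.\tag{5.1}$$
By Lemma 4.1, along a subsequence $u_n^+(t+b_n,y)\to\psi_+$ and $u_n^-(t+a_n,y)\to\psi_-$ in $H^1$, where $\psi_\pm$ are positive solutions in $\mathcal C$. Hence $|a_n-b_n|\to\infty$, and $u_n$ is bounded in $L^\infty$.

Fix $\kappa'<\kappa$ with $2\kappa'>\gamma$ and $q\kappa'>2\kappa$. Put $d_n(t)=\min\{|t-a_n|,|t-b_n|\}$. Lemma 2.2 with $A=\{d_n>R_0\}$, followed by elliptic estimates up to the boundary, gives
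$$|u_n|+|\nabla u_n|+|D^2u_n|\le Ce^{-\kappa'd_n(t)}.$$

Let $w_n(t,y)=u_n(t,(1+\varepsilon_n/\cosh\gamma t)y)\in H^1_0(\mathcal C)$. Changing variables in the three integrals that determine $M$, we find
$$|M(w_n^\pm)-M(u_n^\pm)|\le C\varepsilon_n\int e^{-\gamma|t|-2\kappa'd_n}dt\le C\varepsilon_n(e^{-\gamma|a_n|}+e^{-\gamma|b_n|}).$$
Since $M(w_n^\pm)\ge c(\mathcal C)$, (5.1) shows that $\min\{|a_n|,|b_n|\}$ is bounded. By symmetry, and after translating $\psi_+$, we may assume $b_n=0$ and $a_n=2T$, where $T=T_n\to+\infty$.

**Step 2: the flux through $t=T$ is small.** Put
$$H_n=\int\big(|\partial_tu_n|^2-|\nabla_yu_n|^2+2G(u_n)\big)(T,y)\,dy.$$
Multiply the equation by $\partial_tu_n$ and integrate over $\{t>T\}$. With $\nu$ the outer normal, this gives
$$|H_n|\le\int_{\partial\Omega_n\cap\{t>T\}}|\nabla u_n|^2|\nu_t|\le C\int_T^\infty e^{-\gamma t-2\kappa'|t-2T|}dt\le Ce^{-2\gamma T}.\tag{5.2}$$

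**Step 3: asymptotics of the flux.** We have $g_n:=-\Delta w_n=f(w_n)+O(\varepsilon_ne^{-\gamma|t|-\kappa'd_n})$. Hence $|g_n|\le Ce^{-\beta d_n}$ for some $\beta$ with $\kappa<\beta<\lambda_2(F)^{1/2}$. Let $\mathcal L=(-\Delta_F)^{1/2}$, and define in $L^2(F)$
$$P_+=\int_{-\infty}^Te^{-(T-s)\mathcal L}g_n(s)\,ds,\qquad P_-=\int_T^\infty e^{-(s-T)\mathcal L}g_n(s)\,ds.$$
Since $w_n(t)=\frac12\int\mathcal L^{-1}e^{-|t-s|\mathcal L}g_n(s)\,ds$, we have
$$\|\partial_tw_n(T)\|_2^2-\|\nabla_yw_n(T)\|_2^2=-\langle P_+,P_-\rangle.$$
The components of $P_\pm$ orthogonal to $\varphi$ are $O(e^{-\beta T})$. By dominated convergence,
$$e^{\kappa T}P_\pm\to\pm\alpha_\pm\varphi,\qquad\alpha_\pm=\int_{\mathcal C}e^{\pm\kappa t}f(\psi_\pm)\varphi>0.$$
Therefore
$$H_n=-\langle P_+,P_-\rangle+O\big(e^{-q\kappa'T}+e^{-(\gamma+2\kappa')T}\big)=(\alpha_+\alpha_-+o(1))e^{-2\kappa T}.$$
This contradicts (5.2), because $\gamma>\kappa$. ∎

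## 6. Infinitely many solutions

### 6.1 Local estimates

In this subsection $D\subset\Omega$ is bounded and open, and $r\in[q,p)$. The function $u\in H^1_0(D)$ is a critical point of $J(u)=\frac12\|u\|^2-\int G_r(u)$ with $\|u\|\le K$. Constants depend only on $N,q,\mu,\lambda_1(\Omega)$ and $K$.

**Lemma 6.1.** *Let $D$ be $(e,\rho)$-monotone in $B=B(z,R)$, where $z\in\Omega$. Then*
$$\int_{B(z,R/2)}|u|^q\le\frac C{\rho R^2}\min\Big\{R^{-N}\Big(\int_B|u|\Big)^2,\ e^{-cR\lambda_1(\Omega\cap B)^{1/2}}\Big\}.\tag{6.1}$$

*Proof.* Take $\sigma$ from Lemma 2.2 with $\eta=\frac12$. Divide $\{R/2<|x-z|<R\}$ into $m$ shells of width $w=R/(2m)$. If $m$ is a large constant, one of them, $A$, satisfies $\int_A(|u|^q+|u|^p)\le\sigma$. Let $A_i=\{\operatorname{dist}(x,A^c)>iw/8\}$ for $i=1,2$. Choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B(z,R/2)$ and $|\nabla\zeta|\le CR^{-1}\mathbf 1_{A_2}$.

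We use a one-sided domain variation, as in [RS]. It needs no boundary regularity of $u$. Let
$$X=\zeta(x)\,\big(x-z-\tfrac R\rho e\big),\qquad\Phi_\tau=\mathrm{id}+\tau X.$$
For small $\tau>0$, monotonicity gives $\Phi_\tau(D)\subset D$. So $u_\tau=u\circ\Phi_\tau^{-1}\in H^1_0(D)$. Since $u$ is a bounded solution,
$$J(u_\tau)-J(u)\ge\tfrac12\|u_\tau-u\|^2-C_u\|u_\tau-u\|_2^2\ge-O(\tau^2).$$
Thus the derivative of $J(u_\tau)$ at $\tau=0$ is nonnegative:
$$\int\Big[\big(\tfrac12|\nabla u|^2-G_r(u)\big)\operatorname{div}X-\nabla u\cdot DX\,\nabla u\Big]\ge0.$$
Combine this with the equation tested against $\zeta u$. The result is
$$\int\zeta\Big(NG_r(u)-\frac{N-2}2f_r(u)u\Big)\le\frac C\rho\int_{A_2}\big(|\nabla u|^2+G_r(u)+R^{-2}u^2\big).$$
Since $r\le p$, the left side is at least $\mu N(\frac1q-\frac1p)\int\zeta|u|^q$. By (2.1), the right side is at most $C\rho^{-1}R^{-2}\int_{A_1}u^2$. The second bound in (6.1) now follows from (2.2).

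For the first bound, take a cutoff $\chi$ with $\chi=1$ on $A_1$, $\chi=0$ outside $A$ and $|\nabla\chi|\le C/R$. By Sobolev's inequality and (2.1),
$$\|\chi^{1+N/2}u\|_p\le CR^{-1}\|\chi^{N/2}u\|_2.$$
By Hölder's inequality,
$$\|\chi^{N/2}u\|_2\le\|\chi^{1+N/2}u\|_p^{N/(N+2)}\|u\|_{L^1(A)}^{2/(N+2)}.$$
Together these give $\int_{A_1}u^2\le CR^{-N}(\int_B|u|)^2$. ∎

The first bound in (6.1) is a reverse Hölder inequality. If $q>p-1$, it controls the right side of the equation, and this excludes concentration.

**Lemma 6.2.** *Let $q>p-1$ and $\alpha=2-2(p-1)/q>0$. There is a constant $C_*$ with the following property. Let $z\in D$ and $R\le1$, and let $D$ be $(e,\rho)$-monotone in $B(z,R)$. Let $h_0$ be the mean of $|u|$ over this ball, and let $H\ge\max\{1,2^Nh_0\}$. If $C_*\rho^{-1}H^2R^\alpha\le1$, then*
$$|u(z)|\le2^Nh_0+C_*\rho^{-1}H^2R^\alpha.$$

*Proof.* Let $R_j=2^{-j}R$ and $B^j=B(z,R_j)$, and let $h_j$ be the mean of $|u|$ over $B^j$. By Lemma 2.1, $-\Delta|u|\le C(1+|u|^{p-1})$ in $\mathbb R^N$. Test this with the radial function $\Gamma$ that vanishes outside $B^{j+1}$ and solves
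$$-\Delta\Gamma=\frac{\mathbf 1_{B^{j+2}}}{|B^{j+2}|}-\frac{\mathbf 1_{B^{j+1}}}{|B^{j+1}|}.$$
It satisfies $0\le\Gamma\le CR_j^{2-N}$. By (6.1), the mean of $|u|^q$ over $B^{j+1}$ is at most $C\rho^{-1}R_j^{-2}h_j^2$. Hölder's inequality therefore gives
$$h_{j+2}\le h_{j+1}+CR_j^2\Big(1+\big(\rho^{-1}R_j^{-2}h_j^2\big)^{(p-1)/q}\Big).$$
So $h_j\le2H$ implies $h_{j+2}\le h_{j+1}+C_1\rho^{-1}H^2R_j^\alpha$.

Put $C_*=C_1\sum_{j\ge0}2^{-j\alpha}$. Since $h_0,h_1\le2^Nh_0$, induction gives
$$h_j\le2^Nh_0+C_*\rho^{-1}H^2R^\alpha\le2H\qquad\text{for all }j.$$
Let $j\to\infty$ and use the continuity of $u$ in $D$. ∎

### 6.2 Compactness

Fix $r_n\in[q,p)$ with $r_n\to p$. Let $D_n=\Omega\cap B_n$, and let $J_n$ be the functional with exponent $r_n$ on $H^1_0(D_n)$. In case (R) we work with $O(\ell)$-invariant functions throughout. Critical points in that subspace are solutions, because the gradient of $J_n$ commutes with rotations.

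Under (T), each $D_n$ is also $(e,\rho)$-monotone in $B(z,L)$, because $\xi\cdot x>0$ for $x\in B(z,|z|/8)$ and $|\xi-e|\le1/8$. Moreover $Y\to\infty$, because $\rho\le1/8$. By Lemma 6.1, any bounded sequence of critical points $u_n$ of $J_n$ satisfies, for any $q$,
$$\int_{B(z,1/2)}|u_n|^q\le C\rho^{-1}e^{-cY}\to0\quad\text{as }|z|\to\infty\text{ in }\Omega,\text{ uniformly in }n.\tag{6.2}$$

**Proposition 6.3.** *Under the hypotheses of Theorem 3, let $u_n$ be a bounded sequence of sign-changing critical points of $J_n$. Then a subsequence converges in $H^1_0(\Omega)$ to a sign-changing solution $u$ of (P), and $J_n(u_n)\to I(u)$.*

*Proof.* Along a subsequence $u_n\rightharpoonup u$, and $u_n\to u$ a.e. and in $L^2_{\rm loc}(\mathbb R^N)$. The limit solves (P), so it is bounded.

**Step 1: $u_n(z)\to0$ as $|z|\to\infty$, uniformly in $n$.** Under (T), take $R=e^{-cY/(2N)}$, with $c$ as in (6.2). The mean of $|u_n|^q$ over $B(z,R)$ is then at most $C\rho^{-1}e^{-cY/2}$. Both this quantity and $\rho^{-1}R^\alpha$ tend to zero. Apply Lemma 6.2 with $H=1$.

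Under (R), invariance gives $\int_{B(z,1)}|u_n|^p\le C/|z|$. We also have $-\Delta|u_n|\le C(1+|u_n|^{p-2})|u_n|$ in $\mathbb R^N$. Since $|u_n|^{p-2}$ is small in $L^{N/2}(B(z,1))$, the local Brezis–Kato–Moser estimate gives $|u_n(z)|\le C\|u_n\|_{L^p(B(z,1))}$.

**Step 2: $u_n$ is bounded in $L^\infty$.** Fix a compact subset of $\overline\Omega$. There are $\rho$ and $R_0\le1$ such that, for every $z$ in this set and all large $n$, $D_n$ is $(e,\rho)$-monotone in $B(z,R_0)$ for some $e$. Put $H=2^N(\|u\|_\infty+1)$, and fix $R\le R_0$ with $C_*\rho^{-1}H^2R^\alpha\le1$.

For large $n$, all the means of $|u_n|$ over these balls $B(z,R)$ are at most $\|u\|_\infty+1$. Lemma 6.2 gives $|u_n|\le H+1$ on the compact set. Step 1 covers the rest of $\Omega$.

**Step 3: convergence.** By Step 1, $f_{r_n}(u_n)u_n\le\frac12\lambda_1(\Omega)u_n^2$ outside a fixed ball. For large $R$, let $\zeta$ be a cutoff with $\zeta=0$ on $B_R$, $\zeta=1$ outside $B_{2R}$ and $|\nabla\zeta|\le1/R$. Testing with $\zeta^2u_n$ gives $\|\zeta u_n\|^2\le C/R^2$. Hence $u_n\to u$ in $L^2(\Omega)$.

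Since $0\le G_{r_n}(u_n)\le f_{r_n}(u_n)u_n\le Cu_n^2$, it follows that $\|u_n\|\to\|u\|$ and $J_n(u_n)\to I(u)$.

Finally, $\|u_n^\pm\|^2=\int f_{r_n}(u_n^\pm)u_n^\pm$. Sobolev's inequality gives $\|u_n^\pm\|\ge c$, and Step 2 then gives $\|u_n^\pm\|_2\ge c'$. So $u^\pm\ne0$. ∎

### 6.3 Uniform minimax bounds

**Lemma 6.4.** *For every $K$ there are $m$ and a continuous odd map $\Theta$ from the unit sphere of $L^p(\mathbb R^N)$ to $\mathbb R^m$ with no zero on $Z=\{u\in H^1(\mathbb R^N):\|u\|_p=1,\ \|u\|\le K\}$.*

*Proof.* For each dyadic cube $Q$ put $a_Q(u)=|Q|^{1/p-1}\int_Qu$. Then $|a_Q(u)|\le\|u\|_p$.

First, there is $\delta>0$ such that $\sup_Q|a_Q|>\delta$ on $Z$. Indeed, let $u_n\in Z$. By cocompactness of the Sobolev embedding [So], there are $s_n>0$ and $x_n$ such that, along a subsequence, $s_n^{N/p}u_n(x_n+s_n\,\cdot)\rightharpoonup w\ne0$. We may take $s_n\in2^{\mathbb Z}$ and $x_n\in s_n\mathbb Z^N$. The function $w$ has nonzero integral over some dyadic cube of side at most one. Hence $\sup_Q|a_Q(u_n)|\not\to0$.

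Second, suppose $\|u\|_p=1$ and $|a_Q(u)|>\delta$. Then
$$\frac\delta2\le|Q|^{1/p-1}\int_{Q\cap\{2|u|>\delta|Q|^{-1/p}\}}|u|.$$
Sum over all such cubes. At each point the sum on the right is bounded by a geometric series, so the total is at most $C\delta^{1-p}\int|u|^p$. The number of such cubes is therefore at most an integer $m=m(\delta)$.

Choose distinct numbers $\tau_Q\in(0,1)$ and define
$$\Theta(u)=\sum_Q\mathrm{sgn}(a_Q(u))\,(|a_Q(u)|-\delta)_+\,(1,\tau_Q,\dots,\tau_Q^{m-1}).$$
At most $m$ terms are nonzero, so $\Theta$ is Lipschitz, and it is clearly odd. On $Z$ at least one term is nonzero. By Vandermonde's determinant, $\Theta\neq0$ there. ∎

**Lemma 6.5.** *For every $a\ge1$ there is $b$ such that, for all large $n$, $J_n$ has a sign-changing critical point with $a\le J_n\le b$.*

*Proof.* The gradient of $J_n$ is $u-\mathcal Au$, where $\mathcal Au=(-\Delta)^{-1}f_{r_n}(u)$. Let $P$ be the cone of nonnegative functions, and let $d_\pm(u)=\operatorname{dist}(u,\pm P)$. For $2\le s\le p$ we have $\|u^\mp\|_s\le Cd_\pm(u)$. Since $\mathcal A(P)\subset P$,
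$$d_\pm(\mathcal Au)\le\|\mathcal A(u^\mp)\|\le C\big(d_\pm(u)^{q-1}+d_\pm(u)^{r_n-1}\big).$$
So for a small $d>0$, independent of $n$, the closed convex sets $W_\pm=\{d_\pm\le d\}$ satisfy $\mathcal A(W_\pm)\subset W_\pm$, and $\|u\|_p<1$ on $W_+\cap W_-$. Put $W=W_+\cup W_-$.

Since $G_{r_n}(s)\le\frac14\lambda_1(\Omega)s^2+C|s|^p$, there is $K$, independent of $n$, such that $\|u\|_p=1$ and $J_n(u)\le a$ imply $\|u\|\le K$. Take $m$ and $\Theta$ from Lemma 6.4. Fix a subspace $V\subset C_c^\infty(\Omega)$ of dimension $m+2$, and choose $b>a$ with
$$b\ge\max_V\Big(\tfrac12\|u\|^2-\tfrac\mu q\|u\|_q^q\Big).$$
For large $n$ we have $V\subset H^1_0(D_n)$, and $J_n\le b$ on $V$.

Suppose the conclusion fails for such an $n$. The functional $J_n$ satisfies the Palais–Smale condition, so $\|J_n'\|$ is bounded away from zero on $\{a\le J_n\le b\}\setminus W$. Let $\eta_s$ be the odd flow of the bounded, locally Lipschitz vector field
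$$\min\{J_n(u)^+,1\}\,\frac{\mathcal Au-u}{1+\|\mathcal Au-u\|}.$$
By convexity, $W_\pm$ are positively invariant. Hence $\eta_T(V)\subset W\cup\{J_n\le a\}$ for some $T$.

The flow fixes all large elements of $V$, since $J_n<0$ there. So $O=\{v\in V:\|\eta_Tv\|_p<1\}$ is a bounded symmetric open neighbourhood of $0$ in $V$. By the Borsuk–Ulam theorem, there is $u\in\eta_T(\partial O)$ with
$$\Theta(u)=0,\qquad d_+(u)=d_-(u).$$
As $\|u\|_p=1$, the second equality gives $u\notin W$. Thus $J_n(u)\le a$, so $u\in Z$. This contradicts $\Theta(u)=0$. ∎

*Proof of Theorem 3.* Fix $a\ge1$. The critical points $u_n$ given by Lemma 6.5 satisfy $(\frac12-\frac1q)\|u_n\|^2\le b$. Proposition 6.3 gives a sign-changing solution with $I(u)\ge a$. Since $a$ is arbitrary, the theorem follows. ∎

### 6.4 Proof of Theorem 4

Fix $k$. Choose a function in $C_c^\infty(\mathcal C)$ with $M\le2c(\mathcal C)$, and let $V$ be the span of $k$ translates of it with disjoint supports. For large $n$ we have $\max_VJ_n\le3k\,c(\mathcal C)$.

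We apply the Morse index estimate for the symmetric mountain pass theorem [T, Theorem B] to the even, superlinear, subcritical functional $J_n$. It gives a critical point $u_n$ such that $J_n(u_n)\le\max_VJ_n$ and $J_n''(u_n)\le0$ on a $k$-dimensional subspace.

On that subspace,
$$\tfrac12\|h\|^2\le\int\mathcal V_nh^2,\qquad\mathcal V_n=\big(f_{r_n}'(u_n)-\tfrac12\lambda_1(\Omega)\big)_+.$$
Where $\mathcal V_n>0$, we have $|u_n|\ge s_0>0$ with $s_0$ independent of $n$ and $k$. Also $(s-2)N/2\le s$ for $s\le p$. The Cwikel–Lieb–Rozenblum inequality therefore gives
$$k\le C_N\int\mathcal V_n^{N/2}\le C_N'\int|u_n|^{r_n}+C\int|u_n|^q.$$
Here $C_N'$ depends only on $N$, and $C$ is independent of $n$ and $k$.

For large $n$ we have $\int|u_n|^{r_n}\le2NJ_n(u_n)\le6Nk\,c(\mathcal C)$. Since $c(\mathcal C)\to0$ as $\mu\to\infty$, for all large $\mu$ we have $6NC_N'c(\mathcal C)\le\frac12$. Then $\int|u_n|^q\ge k/(2C)$.

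The sequence $u_n$ is bounded, so a subsequence converges weakly to a solution $u$ of (P). By (6.2), Rellich's theorem and Lions' lemma, $u_n\to u$ in $L^q(\Omega)$. Hence
$$I(u)\ge\mu\Big(\frac12-\frac1q\Big)\int|u|^q\ge c\,k,$$
with $c>0$ independent of $k$. ∎

## References

[BBD] M. Bhakta, N. Biswas, P. Das, Brezis–Nirenberg problems for mixed local-nonlocal operators with superlinear perturbations: compactness and applications, arXiv:2605.25157.

[BE] G. Bianchi, H. Egnell, A note on the Sobolev inequality, *J. Funct. Anal.* 100 (1991).

[BFL] R. Benguria, R. Frank, M. Loss, The sharp constant in the Hardy–Sobolev–Maz'ya inequality in the three dimensional upper half-space, *Math. Res. Lett.* 15 (2008).

[BLW] T. Bartsch, Z. Liu, T. Weth, Sign changing solutions of superlinear Schrödinger equations, *Comm. PDE* 29 (2004).

[BN] H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983).

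[CDS] G. Cerami, G. Devillanova, S. Solimini, Infinitely many bound states for some nonlinear scalar field equations, *Calc. Var. PDE* 23 (2005).

[CSS] G. Cerami, S. Solimini, M. Struwe, Some existence results for superlinear elliptic boundary value problems involving critical exponents, *J. Funct. Anal.* 69 (1986).

[DaS] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).

[DeS] G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, *Adv. Differential Equations* 7 (2002).

[GR] P. Girão, M. Ramos, Sign changing solutions for elliptic equations with critical growth in cylinder type domains, *ESAIM COCV* 7 (2002), 407–419; arXiv:1407.5950.

[HLWW] R. He, X. Liu, J. Wei, Y. Wu, A refined blow-up analysis of the Brezis–Nirenberg equation and its application: the one-bubble case for $N\ge4$, arXiv:2607.11132.

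[L] E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, *Invent. Math.* 74 (1983).

[RS] X. Ros-Oton, J. Serra, Nonexistence results for nonlocal equations with critical and supercritical nonlinearities, *Comm. PDE* 40 (2015).

[So] S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 12 (1995).

[SZ] M. Schechter, W. Zou, On the Brézis–Nirenberg problem, *Arch. Ration. Mech. Anal.* 197 (2010).

[T] K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, *Comm. PDE* 14 (1989).

[TYZ] H. Tavares, S. You, W. Zou, Least energy positive solutions of critical Schrödinger systems with mixed competition and cooperation terms: the higher dimensional case, *J. Funct. Anal.* 283 (2022).

[W] M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
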